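# The optimal phononic shield for chiral phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light that damps the bulk modes of a whispering gallery resonator can shield a counter-propagating high-Q phonon from disorder. In the quasi-mode theory of Xu, Kim, Bahl and Taylor, scattering at rate $\gamma_s$ leaves a thermal load $n\gamma_s/(1+\mathcal C)^2$, where $n$ is the bath occupation and $\mathcal C$ the cooperativity. We find the best possible shield at the same cooperativity when the optical modes may be controlled in any way, including by measurement, amplification and nonlinear feedback. For $\mathcal C<2n-1$ the minimum scattering load is $\gamma_s(n-\mathcal C/4)/[1+\mathcal C(n+1)]$. It stays below $\gamma_s/\mathcal C$ at every temperature, and a stable amount of optical gain attains it. We also obtain the lowest possible phonon occupation in closed form. These results follow from a tight relation between linewidth and load that holds for any number of modes and any disorder. Applied to the original six-mode Hamiltonian, the relation reveals a thermal floor that was missed when its coupling loop was cut, and shows how to remove it.

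## I. Introduction

Sideband cooling lowers the temperature of a mechanical mode by adding damping [1]. It does not lower the thermal load, the rate at which phonons enter from the environment, and this rate limits the lifetime of mechanical quantum states. Xu, Purdy and Taylor showed that the load does fall if the light acts on a lossy mode through which the heat enters [2]. Kim *et al.* reported simultaneous narrowing and cooling of counter-propagating phonons in a silica resonator [3], and Xu, Kim, Bahl and Taylor described this phononic shield with a quasi-mode theory [4]. A related mechanism suppresses optical backscattering [5]. In Refs. [2–4] the residual scattering load is proportional to temperature.

It is natural to ask how much better one can do by controlling the light. Gain [6], feedback [7,8] and engineered dissipation [9] are known to improve cooling in particular schemes, and general bounds exist for Gaussian measurement feedback [10]. Coherent controllers can outperform measurement [11]. Their optimization, however, is nonconvex in its usual form even for linear controllers, and it has been approached numerically [11–13].

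Here we optimize the shield over all controllers acting on the optical modes. We derive the exact trade-off between linewidth and load for arbitrary disorder, and we construct stable controllers that approach it. For the model of Ref. [4] with $1/n\ll\mathcal C\ll n$, the scattering load improves by a factor of about $n\mathcal C/(1+\mathcal C)^2$.

The proof combines known tools. Projection onto the input noise underlies Dechant's classical fluctuation-response inequality [14], and Ref. [15] gives a quantum bound for output fields. The commutator argument is that of Caves [16,17]. The construction uses the Youla parametrization [18,13] and the realization of linear systems with added quantum noise [19]. What is new is the matching pair of upper and lower bounds, and the optimal shields that follow from it.

Section II defines the model. Section III derives the bound, its attainability, and the optimal load and temperature. Section IV gives estimates for the resonator of Ref. [3].

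## II. Model

### A. Photon-phonon network

Let $a$ be the high-Q mode to be protected. The column vector $b$ collects all other phonon modes, and $c$ collects the anti-Stokes optical modes. As in Ref. [4], we linearize about the pumps and make the rotating wave approximation. In the frame rotating at the frequency $\omega_m$ of $a$,

$$
H=b^\dagger H_b b+\left(b^\dagger v\,a+b^\dagger Gc+c^\dagger\ell\,a+\mathrm{h.c.}\right)+H_{\rm ctl}(t). \tag{1}
$$

The disorder enters through the vector $v$ and the Hermitian matrix $H_b$. The pump-enhanced couplings are $G$ and $\ell$. The Heisenberg-Langevin equations are

$$
\dot a=-\tfrac{\gamma}{2}a-iv^\dagger b-i\ell^\dagger c+\sqrt\gamma\,a_{\rm in}, \tag{2a}
$$

$$
E\dot b=-\left(\tfrac12\boldsymbol\Gamma+iH_b\right)b-iva-iGc+\sqrt{\boldsymbol\Gamma}\,b_{\rm in}, \tag{2b}
$$

$$
\dot c=-\tfrac12\boldsymbol\kappa c-i\ell a-iG^\dagger b+\sqrt{\boldsymbol\kappa}\,c_{\rm in}+F, \tag{2c}
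$$

with $F=i[H_{\rm ctl},c]$. We take $\gamma>0$, and the damping matrices $\boldsymbol\Gamma$ and $\boldsymbol\kappa$ are diagonal and positive.

The diagonal matrix $E$ has entry 1 for an ordinary mode and 0 for a quasi-mode. The latter is the prescription of Ref. [4] for a bulk continuum. Eliminating a quasi-mode leaves an ordinary Markov bath shared by the modes it couples to.

### B. Optical control

We make three assumptions.

1. The controller Hamiltonian $H_{\rm ctl}$ acts on $c$ and on any auxiliary systems, in any initial state. It does not act on the phonons or on the baths in Eq. (2). Measurement and feedback are included by treating the apparatus as an auxiliary system.
2. The inputs $\xi=(a_{\rm in},b_{\rm in},c_{\rm in})$ are independent thermal white noises. They are independent of the controller's initial state and have acted since the remote past. Their occupations $n_j$ are $n$ for phonons and $0$ for photons.
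3. The ordinary modes have finite second moments.

Thus $\boldsymbol\kappa$ describes light that is lost for good. A waveguide whose output is reused counts as part of the controller.

For any system Hamiltonian, input-output theory [20] gives

$$
\xi-\xi_{\rm out}=\big(\sqrt\gamma\,a,\ \sqrt{\boldsymbol\Gamma}\,b,\ \sqrt{\boldsymbol\kappa}\,c\big). \tag{3}
$$

It also gives causality: a system operator at time $T$ commutes with the inputs at later times and with the outputs at earlier times.

In stationary operation we define the susceptibility and spectrum

$$
\chi(\nu)=\int_0^\infty d\tau\, e^{i\nu\tau}\langle[a(\tau),a^\dagger(0)]\rangle,\qquad
S(\nu)=\int_{-\infty}^\infty d\tau\, e^{i\nu\tau}\langle a^\dagger(0)a(\tau)\rangle .
$$

The linewidth and thermal load are

$$
\gamma_a(\nu)=2\,\mathrm{Re}\,\chi^{-1},\qquad R(\nu)=S/|\chi|^2 . \tag{4}
$$

These are the quantities $\gamma_{a_-}$ and $\gamma_{a_-}T^{\rm eff}_{a_-}$ of Ref. [4], with temperature measured in quanta. For a narrow line, $R$ is the heating rate.

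### C. A single quasi-mode

The shield of Ref. [4] has $a=a_-$, one quasi-mode $b_+$ and one optical mode $c_+$. Its parameters are $v=V_0$, $G=\alpha g$ and $E=H_b=\ell=0$, where $\alpha$ is the pump amplitude. Write

$$
\gamma_s=\frac{4V_0^2}{\Gamma},\qquad \mathcal C=\frac{4\alpha^2g^2}{\Gamma\kappa},\qquad \gamma_0=\gamma+\gamma_s .
$$

Without a controller, the result on resonance is [2,4]

$$
\gamma_a=\gamma+\frac{\gamma_s}{1+\mathcal C},\qquad R=n\gamma+\frac{n\gamma_s}{(1+\mathcal C)^2}. \tag{5}
$$

We call $R-n\gamma$ the scattering load.

## III. System dynamics

### A. Linear response

Although the controller may be nonlinear, Eqs. (2a) and (2b) are linear, and they constrain the response of $a$. Fix a time $T$. For $\tau>0$ and $y=a,b,c$, define the row vectors

$$
r_y(\tau)=\langle[a(T),y^\dagger(T-\tau)]\rangle .
$$

Equation (3) and causality give the response to the inputs,

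$$
h(\tau)\equiv\langle[a(T),\xi^\dagger(T-\tau)]\rangle=\big(\sqrt\gamma\,r_a,\ r_b\sqrt{\boldsymbol\Gamma},\ r_c\sqrt{\boldsymbol\kappa}\big), \tag{6}
$$

with $h=0$ for $\tau<0$.

Now rewrite Eqs. (2a) and (2b) in terms of the outputs, which reverses the sign of the damping. Take the adjoint equations at time $T-\tau$ and commute them with $a(T)$. The outputs drop out, leaving

$$
-r_a'=\tfrac\gamma2 r_a+ir_bv+ir_c\ell, \tag{7a}
$$

$$
-r_b'E=r_b\left(\tfrac12\boldsymbol\Gamma+iH_b\right)+ir_av^\dagger+ir_cG^\dagger, \tag{7b}
$$

with $r_a(0)=1$ and $r_b(0)E=0$. The controller enters only through $r_c$.

In the stationary case we denote Fourier transforms by a hat, so that $\hat r_a=\chi$. Define

$$
\chi_b=\left(\tfrac12\boldsymbol\Gamma+iH_b-i\nu E\right)^{-1},\qquad
D=\chi_b\boldsymbol\Gamma\chi_b^\dagger=\chi_b+\chi_b^\dagger>0,
$$

$$
z=(\hat r_c/\chi)^\dagger,\qquad f=v+Gz .
$$

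The solution of Eq. (7) is

$$
\hat r_b=-i\chi f^\dagger\chi_b,\qquad
\chi^{-1}=\tfrac\gamma2-i\nu+f^\dagger\chi_bv+iz^\dagger\ell . \tag{8}
$$

The vector $f$ is the scattering amplitude as dressed by the light.

### B. Linewidth and thermal load

A thermal state $\rho$ obeys $(n_j+1)\rho\,\xi_j^\dagger=n_j\,\xi_j^\dagger\rho$. For any operator $O$ it follows that

$$
\langle\xi_j^\dagger O\rangle=n_j\langle[O,\xi_j^\dagger]\rangle,\qquad
\langle O\xi_j^\dagger\rangle=(n_j+1)\langle[O,\xi_j^\dagger]\rangle . \tag{9}
$$

With $O=a(T)$, the second relation and Bessel's inequality show that $h$ is square integrable. We may therefore define a remainder $\zeta$ by

$$
a(T)=\sum_j\int_0^\infty d\tau\, h_j(\tau)\,\xi_j(T-\tau)+\zeta(T). \tag{10}
$$

By construction $\langle[\zeta(T),\xi_j^\dagger(t)]\rangle=0$ for all $t$. Equation (9) then gives $\langle\xi_j^\dagger\zeta\rangle=\langle\zeta\xi_j^\dagger\rangle=0$, so the two terms of Eq. (10) are uncorrelated in both operator orders.

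The occupation $\bar n=\langle a^\dagger(T)a(T)\rangle$ consequently satisfies

$$
\bar n=\sum_jn_j\|h_j\|^2+\langle\zeta^\dagger\zeta\rangle,\qquad
\bar n+1=\sum_j(n_j+1)\|h_j\|^2+\langle\zeta\zeta^\dagger\rangle ,
$$

where $\|h_j\|^2=\int d\tau\,|h_j|^2$. Dropping the nonnegative remainders and averaging the two relations gives

$$
\bar n+\sigma\ge\sum_j(n_j+\sigma)\|h_j\|^2,\qquad 0\le\sigma\le1. \tag{11}
$$

This does not require stationarity.

In the stationary case the same decomposition holds for spectra. The spectrum in the opposite order is $S+2\,\mathrm{Re}\,\chi$, so

$$
S=\sum_jn_j|\hat h_j|^2+S_{\zeta^\dagger\zeta},\qquad
S_{\zeta^\dagger\zeta}-S_{\zeta\zeta^\dagger}=\sum_j|\hat h_j|^2-2\,\mathrm{Re}\,\chi . \tag{12}
$$

Both spectra of $\zeta$ are nonnegative. With $[y]_+=\max(y,0)$, we obtain

$$
S\ge\Phi\equiv\sum_jn_j|\hat h_j|^2+\Big[\sum_j|\hat h_j|^2-2\,\mathrm{Re}\,\chi\Big]_+ . \tag{13}
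$$

This holds at almost every frequency, and hence wherever both sides are continuous.

Dividing by $|\chi|^2$ and using Eq. (8), we find that **every stationary controller obeys**

$$
R\ \ge\ n\gamma_T+\left[\gamma_T+z^\dagger\boldsymbol\kappa z-\gamma_a\right]_+ \tag{14}
$$

for some vector $z$, where

$$
\gamma_T=\gamma+f^\dagger Df,\qquad \gamma_a=\gamma+2\,\mathrm{Re}\left(f^\dagger\chi_bv+iz^\dagger\ell\right).
$$

The first term of Eq. (14) is the heat that passes the shield. The second is the quantum noise that must be added when the linewidth is smaller than the total coupling to the baths.

### C. Controllers that reach the bound

We first identify the possible responses. Let $Q(\nu)$ be the transform of the matrix $\langle[c(\tau),c^\dagger(0)]\rangle$ over $\tau>0$. The Bessel argument above shows that $Q$ lies in $\mathcal H_2$, the space of transforms of causal, square-integrable functions. Commuting Eqs. (2a) and (2b) with $c^\dagger(0)$ gives, for any stationary controller,

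$$
\hat r_c=\theta Q,\qquad \theta=-\chi_0\left(v^\dagger\chi_bG+i\ell^\dagger\right), \tag{15}
$$

where $\chi_0^{-1}=\gamma/2-i\nu+v^\dagger\chi_bv$. The row vector $\theta$ is the transfer function from the optical amplitudes to $a$. We now build a controller in three steps.

*Response.* Let $Q_0$ be the value of $Q$ without control, and let $X(\nu)$ be any stable, proper, rational matrix filter. The controller contains a copy of the noiseless equations (2), driven by the same $F$, with optical amplitudes $\tilde c=Q_0F$. It applies $F=X(c-\tilde c)$.

The difference between resonator and copy evolves freely and drives the filter, which in turn drives the copy. The total drift matrix is therefore block triangular with stable blocks, and

$$
Q=Q_0+Q_0XQ_0 . \tag{16}
$$

*Quantum realization.* Represent the copy and the filter by auxiliary modes $d$. The controller adds a term $-My$ to the equation for $y=(c,d)$, with $M$ a complex matrix. Write $M+M^\dagger=L_1^\dagger L_1-L_2^\dagger L_2$. The Hamiltonian $y^\dagger(M-M^\dagger)y/2i$, with loss ports $\eta_1$ and gain ports $\eta_2$, contributes

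$$
-My+L_1^\dagger\eta_1+L_2^\dagger\eta_2^\dagger
$$

to $\dot y$. This has the required drift and preserves the commutators.

*Noise.* The closed loop is linear, so $\zeta$ contains only $\eta_1$ and $\eta_2^\dagger$. At each frequency, combine the ports into two normalized modes so that $\zeta=e_1\eta_1+e_2\eta_2^\dagger$ with $e_1,e_2\ge0$. Feed these modes with two-mode squeezed vacuum of parameter $u(\nu)$. Then

$$
S_{\zeta^\dagger\zeta}=(e_2\cosh u-e_1\sinh u)^2 .
$$

As $\tanh u$ rises from 0 to $\min(e_1,e_2)/\max(e_1,e_2)$, this falls from $e_2^2$ to $[e_2^2-e_1^2]_+$. By Eq. (12), the last value is the bracket in Eq. (13). Capping $u$ and raising the cap therefore gives $S\to\Phi$ pointwise. Since $e_2^2$ is integrable, the integrals converge too.

Two consequences follow. First, take a frequency with $\theta\ne0$. The matrix $Q_0$ is invertible, so a constant $X$ can give $\hat r_c$ any value there. Every $z$ with $\chi^{-1}\ne0$ is realized, and such $z$ are dense. **Equation (14) is thus tight** wherever the light can exert a force on $a$.

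Second, take any stable rational $Q$ with $-i\nu Q\to I$ at high frequency. The poles of $Q_0^{-1}$ are those of the damped phonon network, so $X=Q_0^{-1}(Q-Q_0)Q_0^{-1}$ is stable and proper. These $Q$ are dense in $\mathcal H_2$. Indeed, rational functions are dense, and the high-frequency coefficient can be corrected by a multiple of $(\Omega-i\nu)^{-1}$, whose norm vanishes as $\Omega\to\infty$.

Equation (8) also gives

$$
\chi=\chi_0-\chi_0\,\hat r_c\,(G^\dagger\chi_bv+i\ell).
$$

Here $\chi_b$ is bounded, and $\chi_0$ is bounded and square integrable. Hence $\hat h$ is affine in $\hat r_c$, and $\int d\nu\,\Phi$ is convex and continuous in $\hat r_c$ in the mean-square norm. The lowest occupation over all stationary controllers is therefore

$$
\bar n_{\min}=\inf_{Q\in\mathcal H_2}\int\frac{d\nu}{2\pi}\,\Phi . \tag{17}
$$

For every network (1) this is a convex problem, and nonlinear controllers offer no advantage. It differs from the problem of Ref. [12] because we allow unlimited control strength and squeezed controller inputs.

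### D. The optimal shield

For the single quasi-mode, put $x=f^*/V_0$. Then $\chi^{-1}=-i\nu+(\gamma+\gamma_sx)/2$ and $\kappa|z|^2=\gamma_s|1-x|^2/\mathcal C$. Equation (14) becomes $R\ge R(x)$, with

$$
\gamma_a(x)=\gamma+\gamma_s\,\mathrm{Re}\,x,
$$

$$
R(x)=n\gamma+\gamma_s\left\{n|x|^2+\Big[|x|^2-\mathrm{Re}\,x+\frac{|1-x|^2}{\mathcal C}\Big]_+\right\}. \tag{18}
$$

An imaginary part of $x$ shifts the frequency and can only increase the load, so we take $x$ real. Equation (18) is then the exact minimum load at each linewidth.

The expression in brackets factors as $(1-x)[1-(1+\mathcal C)x]/\mathcal C$. It vanishes at $x_0=1/(1+\mathcal C)$, where we recover Eq. (5). For $x\ge x_0$ we have $R(x)\ge R(x_0)$. For $x\le x_0$, $R(x)$ is a parabola with vertex at

$$
x_R=\frac{\mathcal C+2}{2[1+\mathcal C(n+1)]}.
$$

The vertex lies below $x_0$ exactly when $\mathcal C<2n-1$. The minimum load over all stationary controllers is therefore

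$$
\boxed{R_{\min}=n\gamma+\gamma_s\times
\begin{cases}
\dfrac{n-\mathcal C/4}{1+\mathcal C(n+1)}, & \mathcal C<2n-1,\\[2ex]
\dfrac{n}{(1+\mathcal C)^2}, & \mathcal C\ge2n-1 .
\end{cases}} \tag{19}
$$

In the first regime both the load and the linewidth are strictly smaller than in Eq. (5), and the scattering load stays below $\gamma_s/\mathcal C$ however hot the bulk is. In the second regime no controller lowers the load of Eq. (5).

This optimum needs no squeezing. Give the optical mode quantum-limited gain, $F=\kappa_gc/2+\sqrt{\kappa_g}\,\eta^\dagger$, with $\eta$ in vacuum and $\kappa_e=\kappa-\kappa_g\ge0$. Eliminating $b$ and $c$ from Eq. (2) gives

$$
x(\nu)=\frac{\kappa_e-2i\nu}{\kappa_e+\mathcal C\kappa-2i\nu},\qquad
R(\nu)=n\gamma+\gamma_s\,\frac{n(\kappa_e^2+4\nu^2)+\mathcal C\kappa\kappa_g}{(\kappa_e+\mathcal C\kappa)^2+4\nu^2}. \tag{20}
$$

Since $S_{\zeta\zeta^\dagger}=0$, this saturates Eq. (18) at every frequency. As $\kappa_g$ rises from 0 to $\kappa$, $x(0)$ falls from $x_0$ to 0. In the first regime it passes through $x_R$.

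The system is stable throughout this range. The mean amplitudes obey

$$
\frac{d}{dt}\left(|a|^2+|c|^2\right)=-\gamma|a|^2-\Gamma|b|^2-\kappa_e|c|^2 .
$$

An undamped solution would need $a=b=0$, and Eq. (2b) would then force $c=0$.

### E. Effective temperature

If $x$ is independent of frequency, the line is Lorentzian and Eq. (18) corresponds to the occupation $N(x)=R(x)/\gamma_a(x)$. We first minimize $N$ over $\gamma_a>0$, and then show that no controller does better.

Define $\epsilon=\gamma/\gamma_s$, $A=n+1+1/\mathcal C$ and $\mathcal C_*=\sqrt{1+1/\epsilon}$. The function $N$ is the larger of

$$
N_1=n\,\frac{\epsilon+x^2}{\epsilon+x}
$$

and

$$
N_2=A(x-\epsilon)-1-\frac2{\mathcal C}+\frac{(1+\epsilon)(A\epsilon+1/\mathcal C)}{\epsilon+x}.
$$

Both are convex for $x>-\epsilon$, with minima at

$$
x_1=\frac1{1+\mathcal C_*},\qquad
x_2=\sqrt{(1+\epsilon)\Big(\epsilon+\frac1{A\mathcal C}\Big)}-\epsilon\ >\ x_1 .
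$$

Since $N=N_2$ for $x\le x_0$ and $N=N_1$ for $x_0\le x\le1$, its minimum is

$$
\boxed{N_*=\begin{cases}
2Ax_2-1-2/\mathcal C, & x_2\le x_0,\\
N_1(x_0), & x_1\le x_0\le x_2,\\
2n/(1+\mathcal C_*), & x_0\le x_1 .
\end{cases}} \tag{21}
$$

Now allow an arbitrary time-dependent controller. Let $R_\sigma(x)$ be Eq. (18) with $[y]_+$ replaced by $\sigma y$, so that $R(x)=\max_{0\le\sigma\le1}R_\sigma(x)$. We have $R(x)-N_*\gamma_a(x)\ge0$ for every complex $x$, trivially so when $\gamma_a\le0$.

The function $R_\sigma-N_*\gamma_a$ is continuous, convex in $x$ and linear in $\sigma$, and $\sigma$ ranges over a compact interval. The minimax theorem [21] then allows us to exchange $\inf_x$ and $\max_\sigma$. Hence there is a single $\sigma$ for which $R_\sigma(x)\ge N_*\gamma_a(x)$ at all $x$.

Set $x(\tau)=1+\alpha g\,r_c/(V_0r_a)$. Equation (7) gives

$$
\Gamma|r_b|^2=\gamma_s|x|^2|r_a|^2,\qquad
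\kappa|r_c|^2=\frac{\gamma_s}{\mathcal C}|1-x|^2|r_a|^2,\qquad
-\frac{d|r_a|^2}{d\tau}=\gamma_a(x)|r_a|^2 .
$$

The right-hand sides are quadratic forms in $(r_a,r_c)$, so they extend by continuity to zeros of $r_a$. Both $r_a$ and $r_a'$ are square integrable, so $r_a\to0$ and $\int d\tau\,\gamma_a(x)|r_a|^2=1$. Substituting into Eq. (11), we find

$$
\bar n\ \ge\ \int_0^\infty d\tau\,R_\sigma(x)|r_a|^2\ \ge\ N_*\int_0^\infty d\tau\,\gamma_a(x)|r_a|^2=N_* . \tag{22}
$$

**No controller brings the occupation below $N_*$, even for an instant.** The argument also covers pulsed pumps of peak cooperativity $\mathcal C$, because a weaker pump only increases $\kappa|r_c|^2$ at given $x$ and $r_a$.

The value $N_*$ is approached in steady state. A constant $x$ requires

$$
Q=\hat r_c/\theta\ \propto\ \frac{\gamma_0/2-i\nu}{\gamma_a/2-i\nu}.
$$

Multiplying by $\Omega/(\Omega-i\nu)$ places this in $\mathcal H_2$, and the change in $\hat r_c$ vanishes in norm as $\Omega\to\infty$. Equation (17) then gives $\bar n_{\min}=N_*$.

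The middle line of Eq. (21) is the result of Ref. [4]. The last line is the value found in Ref. [2] by tuning the pump to $\mathcal C=\mathcal C_*$, which we now know to be a limit for all optical controllers. The first line is new, and it is strictly better than Ref. [4] when $x_2<x_0$, that is, when

$$
[1+\mathcal C(n+1)]\left(1-\mathcal C^2/\mathcal C_*^2\right)>(1+\mathcal C)^2 .
$$

Linewidth, load and temperature then all improve together. As $n\to\infty$, $N_*/n$ tends to $2/(1+\mathcal C_*)$ at every nonzero cooperativity. For $\gamma\to0$ and $1\ll\mathcal C\ll n$, we have $N_*\simeq2\sqrt{n/\mathcal C}$ in place of $n/\mathcal C$.

### F. Arbitrary disorder and direct back-scattering

Return to the general network, at a frequency with $\theta\ne0$. Replacing $[y]_+$ by $\sigma y$ in Eq. (14) gives the quadratic

$$
n(\gamma+v^\dagger Dv)+2\,\mathrm{Re}\,z^\dagger q_\sigma+z^\dagger W_\sigma z,
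$$

where

$$
q_\sigma=G^\dagger(nD+\sigma\chi_b^\dagger)v-i\sigma\ell,\qquad
W_\sigma=(n+\sigma)G^\dagger DG+\sigma\boldsymbol\kappa .
$$

The same minimax exchange yields the optimal load for any disorder,

$$
R_{\min}=n(\gamma+v^\dagger Dv)-\inf_{0<\sigma\le1}q_\sigma^\dagger W_\sigma^{-1}q_\sigma . \tag{23}
$$

Its temperature dependence is set by $\gamma_\perp=\min_z f^\dagger Df$. Let $R_q$ be the bracket in Eq. (14) at a $z$ attaining this minimum. Then

$$
n(\gamma+\gamma_\perp)\le R_{\min}\le n(\gamma+\gamma_\perp)+R_q, \tag{24}
$$

and $R_q$ does not depend on $n$. **The scattering load can be bounded independently of temperature if and only if $v$ lies in the range of $G$.**

When this condition holds, $\ell=0$ and $G$ has independent columns, gain alone suffices. Cancel the loss of each optical mode with gain, and choose $z$ so that $v+Gz=0$. Equation (2) gives

$$
\frac{d}{dt}\left(a+z^\dagger c\right)=-\frac\gamma2a+\sqrt\gamma\,a_{\rm in}+z^\dagger\sqrt{\boldsymbol\kappa}\left(c_{\rm in}+\eta^\dagger\right). \tag{25}
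$$

The combination $a+z^\dagger c$ is decoupled from the bulk, like the dark mode used for state transfer [22]. Stability follows as in Sec. III D. At $\nu=0$ we read off $\gamma_a=\gamma$ and $R=n\gamma+z^\dagger\boldsymbol\kappa z$. The gain setting requires no knowledge of the disorder.

We can now treat the six-mode Hamiltonian of Ref. [4] without cutting its loop. It includes the co-propagating high-Q mode $a_+$, a coupling $\lambda$ of the light to $a_\pm$, a reverse pump $\beta$, and direct back-scattering $V_1$. With $b=(a_+,b_+,b_-)$, its parameters are

$$
v=\begin{pmatrix}V_1\\V_0\\0\end{pmatrix},\quad
G=\begin{pmatrix}\alpha\lambda&0\\\alpha g&0\\0&\beta g\end{pmatrix},\quad
H_b=\begin{pmatrix}0&0&V_0\\0&0&V_1\\V_0&V_1&0\end{pmatrix},
$$

together with $\ell=(0,\beta\lambda)^T$, $\boldsymbol\Gamma=\mathrm{diag}(\gamma,\Gamma,\Gamma)$ and $E=\mathrm{diag}(1,0,0)$.

For $\alpha\beta\ne0$, the range of $G$ is the orthogonal complement of $m=(g,-\lambda,0)^T$. The Cauchy-Schwarz inequality gives $\gamma_\perp=|m^\dagger v|^2/m^\dagger D^{-1}m$. Using $m^\dagger D^{-1}m=\|\boldsymbol\Gamma^{-1/2}\chi_b^{-1}m\|^2$, we obtain

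$$
\gamma_\perp(\nu)=\frac{4(gV_1-\lambda V_0)^2}{g^2(\gamma+4\nu^2/\gamma)+\lambda^2\Gamma+4(gV_0-\lambda V_1)^2/\Gamma}. \tag{26}
$$

For $\beta=0$ this expression remains a lower bound on $\gamma_\perp$. At $V_1=0$ and $\nu=0$, it shows that for any pump powers and any stationary controller,

$$
R\ge n\gamma+n\gamma_s\frac{p}{1+p},\qquad p=\frac{\lambda^2\Gamma}{g^2\gamma_0}. \tag{27}
$$

Equation (5) violates this bound once $\mathcal C>\sqrt{1+1/p}-1$. The heat it omits travels from $a_+$ through $c_+$ and $b_+$ to $a_-$. Neglecting this path requires $p\ll1$, which is much stronger than the condition $g>\lambda$ used in Ref. [4].

There are two ways to remove the floor. A direct scatterer with $V_1=\lambda V_0/g$ makes Eq. (26) vanish. With $\beta=0$ and gain on $c_+$, Eq. (25) then gives $R=n\gamma+\gamma_s/\mathcal C$ in the full model. Alternatively, a second pumped co-propagating optical mode with a different ratio $\lambda/g$ places $v$ in the range of $G$ for all $V_0$ and $V_1$.

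## IV. Connection to experiment

The resonator of Ref. [3] has a 127 MHz mode at room temperature, so $n\approx5\times10^4$. Table I evaluates the single quasi-mode formulas at this occupation. Most of the benefit survives a one percent shortfall in the gain.

**Table I.** Scattering load on resonance, in units of $n\gamma_s$.

| $\mathcal C$ | No controller, Eq. (5) | $\kappa_g=0.99\kappa$, Eq. (20) | Optimum, Eq. (19) |
|---|---|---|---|
| 0.1 | $0.83$ | $8.4\times10^{-3}$ | $2.0\times10^{-4}$ |
| 1 | $0.25$ | $1.2\times10^{-4}$ | $2.0\times10^{-5}$ |
| 10 | $8.3\times10^{-3}$ | $3.0\times10^{-6}$ | $2.0\times10^{-6}$ |

The intrinsic load $n\gamma$ remains in every case. The central values reported in Ref. [3] are $\gamma_0=12.5$ kHz and $V_0^2/\Gamma=2.8$ kHz, which give $\gamma\approx1.3$ kHz. At $\mathcal C=1$ the total load would therefore fall by about a factor of three relative to Eq. (5). The benefit grows with $\gamma_s/\gamma$.

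The same work reports $\lambda\approx14$ Hz and $V_0/g\approx1.15\times10^3$. These values give $p\approx7.4$, so Eq. (27) leaves at least 88% of the scattering load at line center. Because they were fitted with the loop cut, the fit should be repeated using the full line shape. We have not done this and draw no conclusion about the data. Taken at face value, the values call for a matched scatterer with $V_1\approx16$ kHz.

## V. Conclusion

We have found the exact trade-off between linewidth and thermal load for a phonon protected by light, with arbitrary disorder and arbitrary stationary control of the optical modes. For a single quasi-mode, optical gain attains the optimum and replaces a scattering load proportional to temperature by one below $\gamma_s/\mathcal C$. The lowest occupation is given by Eq. (21), even under time-dependent control. In a multimode resonator, such a shield exists exactly when the optical couplings span the scattering amplitude.

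These results hold within the linearized, rotating wave model with Markov baths. The load optimum is attained at one frequency, with a bandwidth given by Eq. (20). The occupation optimum generally requires a limit of strong control, and its value at bounded control strength remains open.
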